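\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\title[Relative resolutions without local cohomology]
{Relative resolutions by truncation, without local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chach\'olski, Neeman, Pitsch, and Scherer proved that, over a commutative
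Noetherian ring of finite Krull dimension, towers of truncations give a model
approximation for unbounded complexes relative to any injective class of
injective modules. We give a short proof which needs neither local cohomology
nor the classification of injective classes. Both are replaced by one exact
sequence, obtained by localizing a complex of injectives at the minimal primes
occurring in it. The homotopical part of the proof reduces to a single estimate
on limits, which also gives their theorem for abelian categories satisfying the
relative Roos axiom.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Chach\'olski, Neeman, Pitsch, and Scherer \cite{CNPS}. In relative homological
algebra, as developed by Eilenberg and Moore \cite{EM}, one chooses a class
$\I$ of objects in an abelian category $\A$ and resolves by these objects
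instead of the injective ones. For left bounded complexes there is a model
structure, due to Bousfield \cite{Bo}. For an unbounded complex one may try
Spaltenstein's recipe \cite{Sp}: resolve the truncations compatibly and pass to
the limit. In \cite{CNPS} this recipe is encoded by two functors
\[
\tow\colon \Ch(\A)\rightleftarrows \Tow(\A,\I)\colon \lim ,
\]
and its success is expressed by saying that they form a model approximation in
the sense of \cite{CS}. The main theorem, \cite[Theorem~7.4]{CNPS}, concerns
module categories.

\medskip
\noindent{\bf Theorem~\ref{thm:krull}.}
\emph{If $R$ is a commutative Noetherian ring of finite Krull dimension, then
$(\tow,\lim)$ is a model approximation of $\Ch(R)$ for every injective class
$\I$ consisting of injective modules.}
\medskip

The difficulty is that a relative resolution of a module need not be exact, and
one must bound the degrees in which it has homology. In \cite{CNPS} this is
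done by classifying the injective classes of injectives \cite{CPS}, descending
from the class of all injectives to $\I$ through intermediate classes, and
comparing the resolutions attached to consecutive classes. The difference is
identified with local cohomology, whose vanishing comes from the \v{C}ech
complex of a system of parameters. Virili \cite{Vi} treats more general
Grothendieck categories by means of torsion theories, Gabriel dimension, and a
generalized local cohomology.

We work instead with the given resolution $J$ alone. Map $J$ to the sum of its
localizations at the minimal primes occurring in it. This map is onto, its
target is exact in negative degrees, and the chains of primes occurring in its
kernel are shorter. The bound follows by induction, see Lemma~\ref{lem:exact}.
D\'evissage from the generic points is an old idea. It underlies Grothendieck's
vanishing theorem \cite{Gr} and the Cousin complex \cite{Sh}, and Neeman
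\cite{Ne} filters complexes of injectives according to their primes. Our
observation is that, applied directly to $J$, it leaves no vanishing theorem to
be quoted.

The bound shows that $R$-modules satisfy the relative form of Roos's axiom
\cite{Ro} introduced in \cite{CNPS}. We therefore obtain
Theorem~\ref{thm:krull} from the general result \cite[Theorem~6.4]{CNPS}, which
we also prove in full.

\medskip
\noindent{\bf Theorem~\ref{thm:roos}.}
\emph{If axiom {\rm AB4*}-$\I$-$n$ holds in $\A$ for some $n\geq 0$, then
$(\tow,\lim)$ is a model approximation of $\Ch(\A)$.}
\medskip

Here two things have to be checked: the limit preserves weak equivalences
between fibrant towers, and it recovers a complex from its resolved
truncations. They have separate proofs in \cite{CNPS}. The first, which is
proved there without the axiom, uses Ken Brown's lemma, the splitting of acyclic
fibrations, and the decomposition of trivial fibrant complexes into discs. By
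using mapping cones we get both from Proposition~\ref{prop:limit}, and these
three steps disappear.

The ingredients of that proposition are known. The ``one minus shift'' sequence
goes back to Milnor \cite{Mi}, see also \cite{BN}. Hogadi and Xu
\cite[Theorem~1.3]{HX} combined it with Roos's axiom and a spectral sequence
when $\I$ is the class of all injectives, a case treated again in
\cite[Section~2]{HPSV}. Its use in the relative setting, and the remark that the
tail of a highly connected complex is a resolution, come from
\cite[Proposition~6.3]{CNPS}.

No result of \cite{CNPS} is assumed. We quote the existence of the model
structure on towers, which is needed to state the theorems, and Matlis's
description of injective modules.

\section{Relative equivalences and towers}

In this section we fix notation and recall the definitions. Throughout, $\A$ is
an abelian category with all limits and colimits. Differentials lower the
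degree. Subscripts denote degrees and superscripts denote levels in a tower.

\subsection{Injective classes and connectivity}

We fix an \emph{injective class} $\I$ in $\A$. Thus $\I$ is closed under
products and retracts, and each object $M$ has a map $M\to W$ with $W\in\I$
through which all maps from $M$ to objects of $\I$ factor. For a complex $X$ and
$W\in\I$, let $h_i(X)=h_i(X;W)$ be the homology of
\[
\A(X_{i-1},W)\longrightarrow \A(X_i,W)\longrightarrow \A(X_{i+1},W).
\]
Assertions about $h_i$ are always meant to hold for all $W\in\I$.

\begin{definition}
A chain map $f$ is an \emph{equivalence through degree $k$} if $h_i(f)$ is
bijective for $i\leq k$, and an \emph{$\I$-weak equivalence} if $h_i(f)$ is
bijective for all $i$. A complex $X$ is \emph{$k$-$\I$-connected} if $h_i(X)=0$
for $i\leq k$. A \emph{relative resolution} of an object $M$, placed in degree
zero, is an $\I$-weak equivalence $M\to J$, where $J$ has its terms in $\I$ and
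vanishes in positive degrees.
\end{definition}

A degreewise split exact sequence $0\to X'\to X\to X''\to 0$ stays exact under
$\A(-,W)$, so it gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to h_i(X'')\to h_i(X)\to h_i(X')\to h_{i+1}(X'')\to\cdots .
\end{equation}
In particular, if $f$ is an equivalence through degree $k$, then $\Cone(f)$ is
$k$-$\I$-connected. Conversely, if $\Cone(f)$ is $k$-$\I$-connected, then $f$ is
an equivalence through degree $k-1$.

Let $\Ch(\A)_{\leq m}$ be the category of complexes vanishing above degree $m$.
Its inclusion in $\Ch(\A)$ has as left adjoint the truncation
\[
\tau_mX=(\coker d_{m+1}\to X_{m-1}\to X_{m-2}\to\cdots).
\]
As $\A(-,W)$ turns cokernels into kernels,
\begin{equation}\label{eq:trunc}
\begin{gathered}
X\to\tau_mX \text{ is an equivalence through degree } m,\\
\text{and } h_i(\tau_mX)=0 \text{ for } i>m.
\end{gathered}
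\end{equation}

\subsection{Towers and model approximations}

A \emph{tower} $Y$ is a sequence of chain maps $t\colon Y^{m+1}\to Y^m$, for
$m\geq 0$. The towers with $Y^m\in\Ch(\A)_{\leq m}$ for all $m$ form the category
$\Tow(\A,\I)$. We put $\tow(X)=(\tau_mX)_{m\geq 0}$, and $\lim Y$ is the
degreewise limit.

By \cite[Section~4.4]{Bo}, $\Ch(\A)_{\leq m}$ is a model category whose weak
equivalences are the $\I$-weak equivalences, and whose fibrations are the maps
which in each degree are split epimorphisms with kernel in $\I$. The inclusions
$\Ch(\A)_{\leq m}\subset\Ch(\A)_{\leq m+1}$ are then right Quillen functors. By
\cite[Theorem~3.1]{GS}, $\Tow(\A,\I)$ is a model category with levelwise weak
equivalences and cofibrations, in which $Y$ is fibrant exactly when $Y^0\to 0$
and all the maps $Y^{m+1}\to Y^m$ are fibrations. We shall use only the
description of the weak equivalences and of the fibrant objects.

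\begin{definition}[\cite{CS,CNPS}]\label{def:approx}
The pair $(\tow,\lim)$ is a \emph{model approximation} of $\Ch(\A)$, with its
$\I$-weak equivalences, if:
\begin{enumerate}
\item $\tow$ is left adjoint to $\lim$;
\item $\tow$ sends $\I$-weak equivalences to weak equivalences;
\item $\lim$ sends weak equivalences between fibrant towers to $\I$-weak
equivalences;
\item for every weak equivalence $\tow(X)\to Y$ with $Y$ fibrant, the adjoint
$X\to\lim Y$ is an $\I$-weak equivalence.
\end{enumerate}
\end{definition}

\section{Limits under the relative Roos axiom}

In this section we show that a bound on products of resolutions gives a bound on
limits, and we deduce conditions (3) and (4) from it.

\begin{definition}[{\cite[Definition~6.1]{CNPS}}]
Let $n\geq 0$. Axiom AB4*-$\I$-$n$ holds in $\A$ if $\prod_m J^m$ is
$(-n-1)$-$\I$-connected for every countable family of relative resolutions
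$M^m\to J^m$.
\end{definition}

Call a tower $Y$ of complexes, bounded or not, \emph{split} if all the objects
$Y^m_i$ lie in $\I$ and all the maps $t\colon Y^{m+1}_i\to Y^m_i$ have sections.
Fibrant towers are split, since $\I$ is closed under finite products.

\begin{proposition}\label{prop:limit}
Assume axiom {\rm AB4*}-$\I$-$n$. Let $f\colon Y\to Z$ be a morphism of split
towers such that every $f^m$ is an equivalence through degree $k$. Then $\lim f$
is an equivalence through degree $k-n-4$.
\end{proposition}

\begin{proof}
The cones $K^m=\Cone(f^m)$ are $k$-$\I$-connected. Since
$K^m_i=Z^m_i\oplus Y^m_{i-1}$, they form a split tower with limit
$\Cone(\lim f)$. It suffices to prove that $\lim K$ is $(k-n-3)$-$\I$-connected.

By \eqref{eq:trunc} all the groups $h_i(\tau_kK^m)$ vanish. This says that
\[
K^m_{k-1}\to K^m_{k-2}\to\cdots,
\]
regraded so as to start in degree zero, is a relative resolution of the cokernel
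of $K^m_{k+1}\to K^m_k$. By the axiom, $P=\prod_mK^m$ is therefore
$(k-n-2)$-$\I$-connected.

Let $\pi^m\colon P\to K^m$ be the projections. The chain map $1-t\colon P\to P$
with components $\pi^m-t\pi^{m+1}$ has kernel $\lim K$. In a fixed degree choose
sections $\sigma$ of the maps $t$, and put $s^0=0$ and
$s^{m+1}=\sigma(s^m-\pi^m)$. Then $s^m-ts^{m+1}=\pi^m$, so the $s^m$ are the
components of a section of $1-t$ in that degree. Hence
\[
0\longrightarrow\lim K\longrightarrow P\xrightarrow{\ 1-t\ }P\longrightarrow 0
\]
is degreewise split exact. By \eqref{eq:les} the sequence
$h_i(P)\to h_i(\lim K)\to h_{i+1}(P)$ is exact, and its outer terms vanish for
$i\leq k-n-3$.
\end{proof}

\begin{theorem}\label{thm:roos}
If axiom {\rm AB4*}-$\I$-$n$ holds in $\A$ for some $n\geq 0$, then
$(\tow,\lim)$ is a model approximation of $\Ch(\A)$.
\end{theorem}

\begin{proof}
We check the conditions of Definition~\ref{def:approx}. A map $X\to\lim Y$ is a
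compatible family of maps $X\to Y^m$, each of which factors uniquely through
$\tau_mX$. This gives (1). Condition (2) follows from \eqref{eq:trunc}, and (3)
is Proposition~\ref{prop:limit} applied for all $k$.

For (4), let $g\colon X\to\lim Y$ be the adjoint and fix $k\geq 0$. By
\eqref{eq:trunc} the component $g^m\colon X\to\tau_mX\to Y^m$ is an equivalence
through degree $m$. So for $m\geq k$ the map $Y^m\to Y^k$, whose composite with
$g^m$ is $g^k$, is an equivalence through degree $k$. These maps form a morphism
from the split tower $(Y^m)_{m\geq k}$ to the constant tower $Y^k$, which is also
split. By Proposition~\ref{prop:limit} the projection $\lim Y\to Y^k$ is an
equivalence through degree $k-n-4$. Its composite with $g$ is $g^k$, so $g$ too
is an equivalence through degree $k-n-4$. As $k$ is arbitrary, $g$ is an
$\I$-weak equivalence.
\end{proof}

\section{Example: rings of finite Krull dimension}

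In this section $\A$ is the category of modules over a commutative Noetherian
ring $R$, and $E(R/\q)$ is the injective envelope of $R/\q$ for a prime $\q$. We
use the following facts, due to Matlis \cite{Ma}, see also
\cite[Theorems~18.4 and~18.5]{Mat}. Every injective module is a direct sum of
modules $E(R/\q)$. The elements of $R\setminus\q$ act bijectively on $E(R/\q)$,
and each element of $E(R/\q)$ is killed by a power of $\q$. Consequently
\begin{equation}\label{eq:matlis}
E(R/\q)_\q=E(R/\q),\qquad E(R/\q)_\p=0\quad\text{if }\q\not\subseteq\p .
\end{equation}

For any set $S$ of primes, we write $\dim S\leq d$ if every chain in $S$ has at
most $d+1$ members. The following lemma is the main step.

\begin{lemma}\label{lem:exact}
Let $S$ be a set of primes with $\dim S\leq d$, and let $J$ be a complex whose
terms are direct sums of modules $E(R/\q)$ with $\q\in S$. If $J_\p$ is exact in
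degrees $\leq k$ for every $\p\in S$, then $J$ is exact in degrees $\leq k-d$.
\end{lemma}

\begin{proof}
We use induction on $d\geq -1$. If $d=-1$, then $S$ is empty and $J=0$.

Let $d\geq 0$ and let $S_0$ be the set of minimal elements of $S$, so that
$\dim(S\setminus S_0)\leq d-1$. For $\p\in S_0$, \eqref{eq:matlis} shows that the
localization map $J\to J_\p$ is, in each degree, the projection onto the sum of
the copies of $E(R/\p)$. These chain maps thus give an exact sequence of
complexes
\[
0\longrightarrow J'\longrightarrow J\longrightarrow
\bigoplus_{\p\in S_0}J_\p\longrightarrow 0,
\]
where the terms of $J'$ are direct sums of modules $E(R/\q)$ with
$\q\in S\setminus S_0$.

The complex on the right is exact in degrees $\leq k$. Hence $H_i(J')\to H_i(J)$
is surjective for $i\leq k$ and bijective for $i\leq k-1$. By bijectivity,
$J'_\q$ is exact in degrees $\leq k-1$ for every $\q\in S$. By induction, $J'$ is
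exact in degrees $\leq (k-1)-(d-1)=k-d$. By surjectivity, so is $J$.
\end{proof}

\begin{proposition}\label{prop:axiom}
Let $\I$ be an injective class consisting of injective modules, and put
$S=\{\p\mid E(R/\p)\in\I\}$. If $\dim S\leq d$ for some $d\geq 0$, then axiom
{\rm AB4*}-$\I$-$d$ holds.
\end{proposition}

\begin{proof}
As every $W\in\I$ is injective, $h_i(X;W)=\Hom_R(H_i(X),W)$ for any complex $X$.
Let $M\to J$ be a relative resolution. Since $\I$ is closed under retracts, the
terms of $J$ are direct sums of modules $E(R/\q)$ with $\q\in S$.

For $\p\in S$ and $i\leq -1$ we have $\Hom_R(H_i(J),E(R/\p))=0$, and this forces
$H_i(J)_\p=0$. Indeed, an element $x\in H_i(J)$ with nonzero image in $H_i(J)_\p$
has its annihilator in $\p$, and the resulting nonzero map
$Rx\to R/\p\subset E(R/\p)$ would extend to $H_i(J)$.

By Lemma~\ref{lem:exact} with $k=-1$, the complex $J$ is exact in degrees
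$\leq -d-1$. Products of modules are exact, so any product of relative
resolutions is exact in these degrees, and hence $(-d-1)$-$\I$-connected.
\end{proof}

\begin{theorem}\label{thm:krull}
If $R$ is a commutative Noetherian ring of finite Krull dimension, then
$(\tow,\lim)$ is a model approximation of $\Ch(R)$ for every injective class
$\I$ consisting of injective modules.
\end{theorem}

\begin{proof}
We have $\dim S\leq\dim R$ for every set $S$ of primes. Apply
Proposition~\ref{prop:axiom} and Theorem~\ref{thm:roos}.
\end{proof}

\begin{remark}
For a ring of dimension $d$ we obtain axiom AB4*-$\I$-$d$, where
\cite[Remark~7.5]{CNPS} has $d+1$. Moreover only the dimension of $S$ matters.
Suppose for instance that $R$ has infinite dimension, but that the members of
$\I$ are injective modules over $R_{\mathfrak m}$ for a maximal ideal
$\mathfrak m$. Then all primes in $S$ lie in $\mathfrak m$, and
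Proposition~\ref{prop:axiom} applies with $d$ the height of $\mathfrak m$. This
covers \cite[Theorem~8.5]{CNPS}. The example over Nagata's ring in
\cite[Theorem~8.4]{CNPS} shows that the hypothesis on the dimension cannot
simply be dropped.
\end{remark}

\end{document}
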